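# A short proof of the Kirk–Livingston theorem on concordance and mutation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirk and Livingston showed that positive mutation kills a subgroup of infinite rank in the knot concordance group, while subgroups $\mathbb Z^\infty$ and $\mathbb Z_2^\infty$ of algebraically slice knots survive. We give a short proof. The first statement follows by comparing the maxima of two Casson–Gordon signature functions. The others follow by applying Donaldson's theorem to two explicit families of two-bridge knots.

## 1. Introduction

Let $\mathcal C$ be the smooth concordance group of oriented knots, and write $-K$ for the inverse of $K$. Suppose a sphere $S$ meets $K$ transversely in four points. Let $h$ be an orientation-preserving involution of $S$ that permutes these points freely. Cutting along $S$ and regluing by $h$ is a *mutation*. It is *positive* if $h$ preserves the signs of the four points.

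Let $\mathcal M$ be the quotient of $\mathcal C$ by positive mutation. Levine's homomorphism to the algebraic concordance group factors as
$$\mathcal C\xrightarrow{\ \phi_1\ }\mathcal M\xrightarrow{\ \phi_2\ }\mathcal G .$$
The appendix recalls why.

**Theorem** (Kirk–Livingston [KL, Theorem 1.1]). *The kernels of $\phi_1$ and $\phi_2$ are infinitely generated. More precisely:*

- **(a)** *$\ker\phi_1$ contains $\mathbb Z^\infty$;*
- **(b)** *$\ker\phi_2$ contains $\mathbb Z^\infty$;*
- **(c)** *$\ker\phi_2$ contains $\mathbb Z_2^\infty$.*

**Previous work.** The first nonzero element of $\ker\phi_1$ appeared in [KL0]. Later examples include Miller's pretzel knots [M] and the Conway knot [P], which is now known to have infinite order [DKLT, GP].

The only proof of (a) that I know is the one in [KL]. It factors twisted Alexander polynomials over a cyclotomic field. It then analyses invariant metabolizers by cases, using a linking form over $\mathbb Z/49$ and a Fourier-analytic lemma of Larsen.

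The proofs of (b) and (c) in [KL] use the examples of [CG, J, Liv]. They rest on a tangle addition theorem, proved by Wall non-additivity in a tower of covers. These two parts can also be extracted from later and much longer work on double branched covers [Lis, HKL].

**What is new.** The proof below uses no result of these papers on mutation and no classification theorem.

- For (a), we construct mutants whose signature functions have the same value at zero but different maxima. A dimension count then rules out all metabolizers at once, using only their order.
- For (b) and (c), mutation invariance comes from the double branched cover. The torsion comes from an explicit family of amphichiral, algebraically slice two-bridge knots of genus two. Each lattice obstruction takes a few lines.

**Borrowed ideas.** The use of threefold covers and of two satellite curves of linking number three comes from [KL]. Separating summands by primes is due to Jiang [J]. Making companion signatures dominate is a standard use of [G, Lit]. Applying Donaldson's theorem to sums of lens spaces follows Lisca [Lis].

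**Category.** The theorem is stated in [KL] in the smooth category, and that statement is proved here in full. Kirk and Livingston also remark that their results carry over to locally flat concordance. Our proof of (a) does, because (CG1) below does [FQ]. Our proofs of (b) and (c) are smooth, and I make no claim about their locally flat analogues. (The argument for those parts in [KL] uses their Theorem 3.10, which identifies a complex-linear map with a conjugate-linear one. I have not been able to justify that step.)

## 2. Standard tools

Write $\Sigma_d(K)$ for the $d$-fold cyclic branched cover of $K$.

### 2.1 Two-bridge knots

See [BZ, Chapter 12]. Let $P(d_1,\dots,d_{2g})$ be the two-bridge knot that bounds a linear plumbing of unknotted annuli with $d_i$ full twists. It has a Seifert matrix with diagonal $(d_i)$, ones just above the diagonal, and zeros elsewhere. It is reversible and equals $P(d_{2g},\dots,d_1)$. Its mirror image is $P(-d_1,\dots,-d_{2g})$.

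Put $[c_1,\dots,c_l]=c_1-1/[c_2,\dots,c_l]$, and write $[2d_1,\dots,2d_{2g}]=\alpha/\beta$ in lowest terms with $\alpha>0$. Then $\alpha$ is the determinant of the knot. The double branched cover is $\alpha/\beta$-surgery on the unknot, which depends on $\beta$ only modulo $\alpha$.

Take $0<\beta<\alpha$ and expand $\alpha/\beta=[c_1,\dots,c_l]$ with all $c_i\ge2$. The cover then bounds a positive definite plumbing with intersection lattice $\Lambda(c_1,\dots,c_l)$, of determinant $\alpha$. This lattice has a basis in which the $i$th vector has norm (self-product) $c_i$, consecutive vectors have product $-1$, and other pairs are orthogonal. We call it *the lattice of the knot*.

### 2.2 Casson–Gordon signatures

Let $\sigma_J(z)$ be the Levine–Tristram signature of $J$ at $e^{2\pi iz}$. Let $\|z\|$ be the distance from $z$ to $\mathbb Z$. For odd $N$, the $(2,N)$ torus knot $J_N$ of suitable handedness satisfies
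$$\lim_{N\to\infty}\frac{\sigma_{J_N}(z)}{2N}=\|z\|. \tag{1}$$
Indeed, on $(0,\frac12)$ its signature starts at $0$ and jumps by $2$ at each odd multiple of $1/(2N)$.

Let $p$ be a prime and $\chi\colon H_1(\Sigma_3(K))\to\mathbb Z/p$ a character. Casson and Gordon define a Witt class $\tau(K,\chi)\in W(\mathbb C(t))\otimes\mathbb Q$. Fix a real number $\theta$ with $e^{2\pi i\theta}$ transcendental, and let $s(K,\chi)$ be the signature of $\tau(K,\chi)$ at $t=e^{2\pi i\theta}$. We use three classical facts.

**(CG1)** [CG] If $K$ is slice, there is a subgroup $H\subset H_1(\Sigma_3(K))$ with $|H|^2=|H_1(\Sigma_3(K))|$ such that $s(K,\chi)=0$ for every nonzero $\chi$ that vanishes on $H$.

**(CG2)** [G, Lit] We have $s(K\#K',\chi\oplus\chi')=s(K,\chi)+s(K',\chi')$ and $s(-K,\chi)=-s(K,\chi)$.

**(CG3)** [Lit] Let $\eta$ be an unknot disjoint from $K$, with $\operatorname{lk}(\eta,K)=3$ and oriented lifts $\eta_0,\eta_1,\eta_2\subset\Sigma_3(K)$. Form the satellite $K'$ by *infection* with $J$ along $\eta$: replace a tubular neighbourhood of $\eta$ by the exterior of $J$, exchanging meridian and longitude. Then $H_1(\Sigma_3(K'))=H_1(\Sigma_3(K))$, by an identification that is the identity on curves away from the replaced solid tori, and
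$$s(K',\chi)=s(K,\chi)+\sum_{i=0}^2\sigma_J\Big(\theta+\frac{\chi(\eta_i)}p\Big).$$

This is Litherland's formula when the winding number equals the degree of the cover. Each lift of $\eta$ contributes the algebraic concordance class of $J$, evaluated at $e^{2\pi i\chi(\eta_i)/p}\,t$.

### 2.3 Double branched covers

Mutation does not change the oriented manifold $\Sigma_2(K)$ [V]. Indeed, $S$ lifts to a torus, and $h$ lifts to a translation, which is isotopic to the identity. Also, the double branched cover of a concordance is a rational homology cobordism [CG]. Hence:

**(V)** If $K$ is trivial in $\mathcal M$, then $\Sigma_2(K)$ bounds a smooth rational homology ball.

Finally, we use Donaldson's theorem [D].

**(D)** If the intersection lattice of a closed, oriented, smooth 4-manifold is positive definite, it is the standard lattice $\mathbb Z^r$.

## 3. Proof of (a)

### The knots

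Fix a prime $p=3k+1$ and let $R=P(-k,1)$. A bridge sphere for $R$ splits $S^3$ into balls $D$ and $D'$. The fundamental groups of $D\setminus R$ and $D'\setminus R$ both surject onto the knot group.

Identify $D$ with a round ball that meets $R$ in two vertical chords, both oriented upward and exchanged by the half-turn $h$ about the vertical axis. Then $h|_{\partial D}$ defines a positive mutation. Based at the centre, $\pi_1(D\setminus R)$ is generated by positive meridians $x$ and $y$ that are exchanged by $h$.

Choose a curve $\eta\subset D\setminus R$ representing $x^2y$. Choose a curve $\eta'\subset D'\setminus R$ freely homotopic to $\eta$ in $S^3\setminus R$. After changing self-crossings, both curves are unknotted. They lie in disjoint open balls, so they form an unlink. Note that $h(\eta)$ represents $y^2x$, and that all three curves have linking number $3$ with $R$.

For an odd number $N$ to be chosen below, define:

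- $K_p$: the knot $R$ infected with $J_N$ along $\eta'$ and $\eta$;
- $K_p^*$: the knot $R$ infected with $J_N$ along $\eta'$ and $h(\eta)$.

These knots differ by positive mutation along $\partial D$. So $K_p\#-K_p^*$ lies in $\ker\phi_1$.

### The characters

Let $V=\{(a_0,a_1,a_2)\in(\mathbb Z/p)^3: a_0+a_1+a_2=0\}$.

**Lemma 1.** *We have $H_1(\Sigma_3(R))\cong(\mathbb Z/p)^2$, and its $\mathbb Z/p$-characters can be identified with $V$. The character $a\in V$ takes the values $a_0,a_1,a_2$ on the lifts of $\eta$, and also on the lifts of $\eta'$. It takes the values $-a_0,-a_1,-a_2$ on the lifts of $h(\eta)$.*

*Proof.* The Seifert matrix shows that the Alexander module of $R$ is $\mathbb Z[t^{\pm1}]/(t-k(1-t)^2)$. Its quotient by $1+t+t^2$ is $H_1(\Sigma_3(R))$. In this quotient the relation becomes $pt=0$, so the group is $(\mathbb Z/p)^2$.

Let $G$ be the knot group modulo $x^3=y^3=1$. Then $\pi_1(\Sigma_3(R))$ is the kernel of $G\to\mathbb Z/3$. Put $u=x^{-1}y$. In $G$,
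$$x^2y=u,\qquad y^2x=u^{-1}.$$
So the lifts of $\eta$ and of $\eta'$ are represented by $u_i=x^iux^{-i}$ for $i=0,1,2$. The lifts of $h(\eta)$ are represented by the $u_i^{-1}$.

The $u_i$ generate the kernel, and $u_1u_2u_0=(xu)^3=1$. Thus $\chi\mapsto(\chi(u_i))_i$ embeds the character group in $V$. Both groups have order $p^2$. ∎

### Two inequalities

Choose $\theta$ as in §2.2, with $0<\theta<1/(2p)$. Put $\hat a=(k,k,k+1)\in V$.

**Lemma 2.** *For sufficiently large $N$:*

1. *$s(K_p^*,a)>s(K_p,0)$ for every nonzero $a\in V$;*
2. *$s(K_p^*,a)<s(K_p,\hat a)$ for every $a\in V$.*

*Proof.* Apply (CG3) twice to each knot, using Lemma 1. The term $s(R,a)$ does not depend on $N$. So by (1), as $N\to\infty$,
$$\frac{s(K_p,a)}{4N}\longrightarrow f(a):=\sum_i\Big\|\theta+\frac{a_i}p\Big\|,$$
$$\frac{s(K_p^*,a)}{4N}\longrightarrow f^*(a):=\frac{f(a)+f(-a)}2=\sum_i\max\Big(\theta,\Big\|\frac{a_i}p\Big\|\Big).$$
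The last equality holds because, for $a_i\ne0$, the function $\|\cdot\|$ is affine within distance $1/(2p)$ of $a_i/p$. Since $V$ is finite, it suffices to prove the two strict inequalities for these limits.

For $a\neq0$ we have $f^*(a)>3\theta=f(0)$. This gives the first.

For the second, $f(\hat a)=1+3\theta$, and we claim that $f^*\le1$. If no $a_i$ is zero, then $f^*(a)$ is the sum of the pairwise distances between three points on a circle of length $1$. This sum is at most $1$. If some $a_i$ is zero, then $f^*(a)\le\theta+2\cdot\frac{p-1}{2p}<1$. ∎

Fix such an $N$ for each of the infinitely many primes $p\equiv1\pmod 3$.

### Independence

Suppose that a nontrivial finite sum $L=\#_q\, n_q(K_q\#-K_q^*)$ is slice. Replacing $L$ by $-L$ if necessary, choose $p$ with $n=n_p>0$. Use the number $\theta$ chosen for this $p$.

The $p$-primary part of $H_1(\Sigma_3(L))$ is $(\mathbb Z/p)^{4n}$, and the $\mathbb Z/p$-characters form the space $V^n\oplus V^n$. They vanish on the summands with $q\ne p$. Those summands contribute nothing to $s$, because (CG3) gives $s(K_q,0)=s(K_q^*,0)$.

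By (CG1) and (CG2), there is therefore a subspace $U\subset V^n\oplus V^n$ of dimension $2n$ whose nonzero elements $(v,w)$ satisfy
$$\sum_{j=1}^n s(K_p,v_j)=\sum_{j=1}^n s(K_p^*,w_j). \tag{2}$$

By Lemma 2(1) and the equality $s(K_p,0)=s(K_p^*,0)$, no nonzero element of $U$ has $v=0$. So the projection $U\to V^n$, $(v,w)\mapsto v$, is injective. Both spaces have dimension $2n$, so it is onto. Hence $U$ contains an element with $v=(\hat a,\dots,\hat a)$. For this element, (2) contradicts Lemma 2(2).

The classes $K_p\#-K_p^*$ are thus linearly independent, which proves (a). ∎

## 4. Proofs of (b) and (c)

### Two lattice lemmas

**Lemma 3.** *Let $K_i$ be two-bridge knots with pairwise coprime determinants and with lattices $\Lambda_i$. Suppose that a finite sum $\#_i\,n_iK_i$ is trivial in $\mathcal M$, and that $n_j>0$. Then $\Lambda=\Lambda_j^{\oplus n_j}$ embeds in the standard lattice of the same rank.*

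*Proof.* The double branched cover of the sum bounds a boundary connected sum of positive definite plumbings, where we use mirror images when $n_i<0$. The intersection lattice is $\Lambda\oplus\Lambda'$, with $\det\Lambda$ and $\det\Lambda'$ coprime. Cap off with the rational ball from (V). By (D), $\Lambda\oplus\Lambda'$ embeds in some $\mathbb Z^r$ with finite index.

Let $Q$ and $Q'$ be the intersections of $\mathbb Z^r$ with the rational spans of $\Lambda$ and $\Lambda'$. They are each other's orthogonal complements in a unimodular lattice, so $\det Q=\det Q'$. This number divides both $\det\Lambda$ and $\det\Lambda'$, so it is $1$. Hence $\mathbb Z^r=Q\oplus Q'$. Each unit vector lies in one of the two summands, so $Q$ is standard. ∎

A *chain* is a sequence of at least four vectors of norm $2$ in which neighbours have product $-1$ and other pairs are orthogonal.

**Lemma 4.** *Consider mutually orthogonal chains in $\mathbb Z^r$. After a signed permutation of coordinates, they occupy disjoint blocks of coordinates, and a chain of length $m-1$ is $e_1-e_2,\dots,e_{m-1}-e_m$ on a block of size $m$.*

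*Proof.* Each vector has exactly two nonzero entries, both $\pm1$. Neighbours share exactly one coordinate, and orthogonal vectors have equal or disjoint supports. Two vectors with equal supports are congruent modulo $2$, so they have the same neighbours. This cannot happen in chains of length at least four. Thus non-neighbours have disjoint supports, and the normal form follows. ∎

We will use the following immediate consequence.

**(∗)** A vector orthogonal to a chain restricts to $(c,\dots,c)$ on its block. A vector that has product $-1$ with one end of the chain, and is orthogonal to the rest, restricts to $(c\pm1,c,\dots,c)$, with the exceptional entry at that end. In both cases $c=0$ if the norm of the vector is less than the length of the chain.

Write $2^{[j]}$ for a string of $j$ twos. The continued fractions below are evaluated using the identity
$$[2^{[j]},\,1+1/z]=1+1/(z+j).$$

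### Proof of (b)

Let $T_\ell=P(-k,1)$, where $k=\ell(\ell+1)$ and $2\ell+1$ runs through the primes $\ge5$. The Seifert form vanishes on $(1,\ell)$, so $T_\ell\in\ker\phi_2$. We have
$$[-2k,2]=\frac{4k+1}{-2},\qquad \frac{4k+1}{4k-1}=[2^{[2k-1]},3].$$
So $T_\ell$ has determinant $(2\ell+1)^2$ and lattice $\Lambda(2^{[2k-1]},3)$, of rank $2k$.

Suppose there is a nontrivial relation among the $T_\ell$ in $\mathcal M$. We may assume that some coefficient $n$ is positive. By Lemma 3, the sum of $n$ copies of the corresponding lattice embeds in $\mathbb Z^{2kn}$.

The $n$ chains occupy blocks of size $2k$, so they use every coordinate. By (∗), a basis vector of norm $3$ restricts to a unit vector on its own block and to zero on all other blocks. It therefore has norm $1$, a contradiction. ∎

### Proof of (c)

For $b\ge3$, let
$$A_b=P(4b,\,b,\,-b,\,-4b).$$
By §2.1, $A_b=-A_b$, so $A_b$ has order at most two. Its Seifert matrix is
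$$\begin{pmatrix}4b&1&0&0\\0&b&1&0\\0&0&-b&1\\0&0&0&-4b\end{pmatrix}.$$
This form vanishes identically on the span of $(2b,0,4b,1)$ and $(1,-4b,0,-2b)$. So $A_b\in\ker\phi_2$.

Next,
$$[8b,2b,-2b,-8b]=\frac{(16b^2+1)^2}{32b^3+6b}=[8b,\ 2b+1,\ 2^{[2b-2]},\ 3,\ 2^{[8b-2]}].$$
To check this, delete the first entry of each string. Both remainders equal $2b+1/(2b-\frac1{8b})$. The string on the right gives the lattice of $A_b$, which has rank $10b-1$.

Let $b$ run through the numbers $2^{2^j-2}$ with $j\ge2$. Then the numbers $16b^2+1$ are distinct Fermat numbers, so they are pairwise coprime. Suppose that a nonempty sum of distinct $A_b$ is trivial in $\mathcal M$. By Lemma 3, the lattice of some $A_b$ embeds in $\mathbb Z^{10b-1}$.

Its two chains occupy a short block of size $2b-1$ and a long block of size $8b-1$. This leaves one spare coordinate. Let $v$ and $w$ be the basis vectors of norms $2b+1$ and $3$. They are orthogonal, and they meet opposite ends of the short chain.

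By (∗), $w$ has a single entry $\pm1$ in each block, so its spare coordinate is $\pm1$. Also by (∗), $v$ vanishes on the long block and restricts to $(c\pm1,c,\dots,c)$ on the short block. Since $v\cdot w=0$, the spare coordinate of $v$ is $\pm c$. Hence
$$2b+1=v\cdot v=(2b-1)c^2+(c\pm1)^2 .$$
The right side equals $1$ if $c=0$. It equals $2b-1$ or $2b+3$ if $|c|=1$. It is at least $8b-3$ if $|c|\ge2$. Each case is a contradiction.

So these knots $A_b$ generate a subgroup $\mathbb Z_2^\infty$ of $\ker\phi_2$. This completes the proof of the theorem. ∎

## Appendix: why $\phi_2$ is defined

For completeness, we recall why positive mutants have isomorphic Seifert forms. The argument follows [KL, §2.1].

The quotient $S/h$ is a sphere with two marked points and two branch points. Lift an arc that joins the marked points and avoids the branch points. This gives disjoint arcs $\gamma$ and $h(\gamma)$ in $S$. Each tangle, closed up by these arcs, bounds a connected oriented surface $F_i$ in its ball that meets $S$ only in these arcs. Gluing $F_1$ to $F_2$ by the identity or by $h$ gives Seifert surfaces $F$ and $F^*$ for the two mutants.

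Choose an interior point $q$ of $\gamma$. A class in $H_1(F)$ has the form $z_1+z_2$, where $z_i$ is a 1-chain in $F_i$ whose boundary is a multiple of $q-h(q)$. The map $z_1+z_2\mapsto z_1-z_2$ is an isomorphism $H_1(F)\to H_1(F^*)$.

Let $q^+\in S$ be the positive push-off of $q$. In $S/h$, join the images of $q$ and $q^+$ to the two branch points by disjoint arcs. These lift to disjoint arcs $\delta$ from $q$ to $h(q)$ and $\delta^+$ from $q^+$ to $h(q^+)$, both reversed by $h$. Close up each $z_i$ with a multiple of $\delta$, and each push-off with a multiple of $\delta^+$.

Disjoint cycles in opposite balls have linking number zero. So the Seifert form is the sum of a bilinear form in the chains $z_1$ and a bilinear form in the chains $z_2$. It is therefore unchanged by $z_2\mapsto -z_2$.
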